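\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ol}{\overline}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}

\begin{document}

\title{A short proof of the vanishing theorems for complements of toric arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
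\maketitle

\begin{abstract}
Let $\cR$ be the complement of an essential toric arrangement in $(\C^*)^n$. Sorting the points of $\cR$ by their moduli partitions it into finitely many $\pi_1$-injective submanifolds of the form $\R^n\times(S^1)^d$. From this partition and long exact sequences we derive the three vanishing theorems of Davis and Settepanella: (a) cohomology with nonresonant coefficients, (b) $\ell^2$-Betti numbers and (c) cohomology with group ring coefficients are concentrated in degree $n$. In (a) and (b) the dimension is the number of contractible pieces, and in (c) the group is free abelian.
\smallskip

\noindent
\textbf{AMS classification numbers}. Primary: 52C35. Secondary: 32S22, 55N25, 58J22.
\end{abstract}

\section{Introduction}

A \emph{toric arrangement} is a finite set of translates of codimension one subtori in $T=(\C^*)^n$. The cohomology of its complement $\cR$ was studied by De Concini and Procesi \cite{DCP}. Cell complexes modelling $\cR$ in the complexified case were built by Moci and Settepanella \cite{MS} and by d'Antonio and Delucchi \cite{dAD}.

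The complement of an affine hyperplane arrangement has its cohomology in a single degree for several kinds of coefficients: nonresonant local systems \cite{Ko,ESV,STV,CO}, $\ell^2$ coefficients \cite{DJL} and the group ring \cite{DJLO}. The toric analogues are due to Davis and Settepanella \cite{DS}. They appear below as Theorems~\ref{t:nonres}, \ref{t:ltwo} and \ref{t:ring}.

The argument in \cite{DS} uses the Mayer--Vietoris spectral sequence of a cover by complements of central arrangements. It treats as constant certain coefficients which, as Denham observed, can be twisted in such situations. Davis \cite{Da} gave a repair, based on a different cover and an equivariant spectral sequence, which also relies on the theorems for affine arrangements. Denham and Suciu \cite{DenS} gave an independent approach. It combines a wonderful compactification, the spectral sequence of \cite{DSY}, vanishing on Stein manifolds and an injectivity theorem for local fundamental groups. Their genericity conditions also involve the divisors at infinity. Liu, Maxim and Wang obtained the $\ell^2$ statement for all very affine manifolds by nonproper Morse theory \cite{LMW1}, and the group ring vanishing by means of perverse sheaves \cite{LMW2}.

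The proof given here rests on one observation. In polar coordinates $T=\R^n\times (S^1)^n$, the moduli of the toric hyperplanes form a real arrangement in $\R^n$. Over a $d$-dimensional face of it, every component of $\cR$ is a copy of $\R^n\times(S^1)^d$. This piece has real codimension $n-d$, and its group ring cohomology lies in degree $d$. So in the Gysin sequence every piece contributes only to degree $n$. The pieces with $d>0$ are $\ell^2$-acyclic, which gives the $\ell^2$ theorem. For nonresonant coefficients we use instead that compactly supported cohomology of $\R^n\times(S^1)^d$ starts in degree $n$. We need no compactification, no Morse or Stein theory, and no vanishing theorem for affine arrangements. Nor do we need a spectral sequence attached to the arrangement.

Stratifying by real parts first and imaginary parts second goes back to Salvetti \cite{Sal} and Bj\"orner--Ziegler \cite{BZ}. Our partition is a multiplicative version, in which the torus factors are deliberately not cut into cells. We know of no earlier use of it for these theorems. The comparison of a nonresonant system with its extension by zero is a standard device (cf.\ \cite{Ko,ESV}), and so are the computations on a single torus in Lemma~\ref{l:torus}.

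Section~\ref{s:arr} contains two lemmas of convex geometry, and Section~\ref{s:strata} constructs the partition. The coefficient systems are described in Section~\ref{s:coeff}. The theorems are stated and proved in Section~\ref{s:gysin}.

\section{Real and toric hyperplane arrangements}\label{s:arr}

\paragraph{Real arrangements}
A finite set $\cB$ of affine hyperplanes in $\R^n$ partitions $\R^n$ into finitely many relatively open convex polyhedra, its \emph{faces}. A face $E$ is either contained in or disjoint from each hyperplane. Its affine span is the intersection of the hyperplanes containing it, and $\partial E:=\ol E-E$ is a union of faces of smaller dimension. We call $\cB$ \emph{essential} if no nonzero vector is parallel to all of its hyperplanes.

\begin{lemma}\label{l:unbounded}
If $E$ is an unbounded face of an essential arrangement, then $\partial E$ is contractible.
\end{lemma}

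\begin{proof}
Inside its affine span, $E$ is given by inequalities $f_j>0$, where the $f_j$ are affine equations of the hyperplanes not containing $E$. The set $\ol E$ contains a ray, say with direction $v$. Each $f_j$ has slope $c_j\ge0$ along $v$, and some $c_j$ is positive because the arrangement is essential. For $x\in\ol E$ and $t\in[0,1]$ put
\[
\tau(x)=\min\{f_j(x)/c_j\mid c_j>0\},\qquad h_t(x)=x-t\tau(x)v .
\]
Then $0\le f_j(h_t(x))\le f_j(x)$ for all $j$, so $h_t$ preserves $\ol E$ and $\partial E$. Also $h_0=\mathrm{id}$ and $h_1(\ol E)\subset\partial E$. Hence $\partial E$ is homotopy equivalent to the convex set $\ol E$.
\end{proof}

\paragraph{Toric arrangements}
We identify the characters of $T$ with the vectors of $\Z^n$. A \emph{toric hyperplane} is a set $H=\{t\in T\mid\chi(t)=a\}$, where $\chi$ is a primitive character and $a\in\C^*$. Fix a finite set $\cT$ of toric hyperplanes, with union $\Sigma$, and put $\cR=T-\Sigma$ and $\pi=\pi_1(\cR)$. The arrangement $\cT$ is \emph{essential} if its characters span $\R^n$.

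Let $K=(S^1)^n$. Identify $\R^n\times K$ with $T$ by $(x,u)\mapsto(e^{x_1}u_1,\dots,e^{x_n}u_n)$. Then each toric hyperplane is a product $H=H_\R\times H_K$, where
\[
H_\R=\{x\mid\langle\chi,x\rangle=\log|a|\},\qquad H_K=\{u\mid\chi(u)=a/|a|\}.
\]
The real arrangement $\cB=\{H_\R\mid H\in\cT\}$ is essential if $\cT$ is.

\begin{lemma}\label{l:compact}
Suppose the characters of $\cT'\subset\cT$ span a subspace of dimension $r$. Then $K-\bigcup_{H\in\cT'}H_K$ has finitely many components. Each component $D$ is homeomorphic to $\R^r\times(S^1)^{n-r}$, and $\pi_1(D)\to\pi_1(K)$ is injective.
\end{lemma}

\begin{proof}
After a change of basis of $\Z^n$, the characters of $\cT'$ involve only the first $r$ coordinates. The factor $(S^1)^{n-r}$ then splits off. So it suffices to show that, when $r=n$, there are finitely many components and each is homeomorphic to $\R^n$.

Write $K=\R^n/\Z^n$. The preimage of $H_K$ has the form $\{y\mid\langle\chi,y\rangle\in c+\Z\}$. These sets cut $\R^n$ into open convex chambers, and only finitely many chambers meet the unit cube. If $y$ and $y+v$ lie in the same chamber, with $v\in\Z^n$, then $|\langle\chi,v\rangle|<1$ for every character $\chi$ of $\cT'$. These integers therefore vanish, and $v=0$. Thus each chamber maps homeomorphically onto a component.
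\end{proof}

\section{A partition and its strata}\label{s:strata}

For each face $E$ of $\cB$ we have
\begin{equation}\label{e:slice}
\cR\cap(E\times K)=E\times\Bigl(K-\bigcup_{H_\R\supset E}H_K\Bigr).
\end{equation}
A \emph{stratum} is a component $S=E\times D$ of one of these sets, and its \emph{type} is $d=\dim E$. For example, $\C^*-\{1\}$ has three strata. The parts inside and outside the unit circle have type $1$, and the arc $S^1-\{1\}$ has type $0$.

The characters occurring in \eqref{e:slice} span a subspace of dimension $n-d$, so by Lemma~\ref{l:compact} there are finitely many strata. List them as $S_1,\dots,S_N$ in order of nonincreasing type, and put $U_i=S_1\cup\dots\cup S_i$. Thus $U_0=\emptyset$ and $U_N=\cR$.

\begin{lemma}\label{l:strata}
Let $S=S_i$ be a stratum of type $d$.
\begin{enumeratei}
\item $S\cong\R^n\times(S^1)^d$, and $\pi_1(S)\to\pi$ is injective.
\item $U_i$ is open in $\cR$, and $S$ is a closed submanifold of $U_i$ of real codimension $n-d$ with trivial normal bundle.
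\end{enumeratei}
\end{lemma}

\begin{proof}
We have $E\cong\R^d$ and, by Lemma~\ref{l:compact}, $D\cong\R^{n-d}\times(S^1)^d$. By the same lemma, the composite $\pi_1(S)\to\pi\to\pi_1(T)=\pi_1(K)$ is injective. This gives (i).

The stratum $S$ is closed in \eqref{e:slice}, so its other limit points in $\cR$ lie over $\partial E$, in strata of smaller type. Hence every union $S_j\cup\dots\cup S_N$ is closed in $\cR$. It follows that $U_i$ is open and that $S=U_i-U_{i-1}$ is closed in $U_i$. Finally, $S$ is open in the product of $K$ with the affine span of $E$, which gives the codimension and the normal bundle.
\end{proof}

\begin{definition}
$\beta(\cT)$ is the number of strata of type $0$.
\end{definition}

We shall see that for essential $\cT$ this number equals $(-1)^ne(\cR)$, where $e$ is the Euler characteristic. It also equals the rank of $H_n(T,\Sigma)$, which is the definition used in \cite{DS}.

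\section{Local coefficients}\label{s:coeff}

\paragraph{Generic and nonresonant coefficients}
Let $p\in\Sigma$. In the local coordinate $z\mapsto p\exp(z)$, the toric hyperplanes through $p$ become the linear hyperplanes $\langle\chi,z\rangle=0$ of $\C^n$. Let $M_p$ be the complement of this central arrangement. For every sufficiently small ball $B$ about $p$, the inclusion $B\cap\cR\subset M_p$ is a homotopy equivalence. So a local system $A$ on $\cR$ determines one on $M_p$.

Let $A$ be a local system of finite dimensional vector spaces over a field $k$. We call $A$ \emph{nonresonant} if $H^*(M_p;A)=0$ for all $p\in\Sigma$. When $A$ has rank one, let $\lambda_H\in k^*$ be its monodromy around $H$. We call $A$ \emph{generic} if $\prod_{H\ni p}\lambda_H\neq1$ for all $p\in\Sigma$. No condition is imposed at infinity.

\begin{lemma}\label{l:generic}
A generic system is nonresonant.
\end{lemma}

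\begin{proof}
Choose the character $\chi$ of one hyperplane through $p$ and put $F=\{z\in M_p\mid\langle\chi,z\rangle=1\}$. Scalar multiplication is a homeomorphism $\C^*\times F\to M_p$. A generating loop of $\C^*$ winds once around every hyperplane through $p$, so its monodromy is $\prod_{H\ni p}\lambda_H\ne1$. Hence $H^*(\C^*;A)=0$, and the K\"unneth formula gives $H^*(M_p;A)=0$.
\end{proof}

These are the two notions of \cite[\S4]{DS}, where the local arrangements are indexed by small convex sets rather than by points. Nonresonance is defined there by asking that the local Betti numbers be minimal; by the computation just made, the minimum is zero. Since $e(M_p)=0$, any criterion that concentrates each $H^*(M_p;A)$ in one degree, such as that of \cite{STV}, also implies nonresonance.

\paragraph{Von Neumann algebra coefficients}
The algebra $\cN\pi$ consists of the bounded operators on $\ell^2\pi$ that commute with right translations. It contains $\pi$, and left multiplication makes it a local system of right $\cN\pi$-modules. L\"uck \cite[\S6.1]{Lu} assigns to every $\cN\pi$-module a dimension $\dim_{\cN\pi}\in[0,\infty]$. We use only that this dimension is additive on short exact sequences and that $\dim_{\cN\pi}\cN\pi=1$. The $q$th \emph{$\ell^2$-Betti number} of $\cR$ is $\dim_{\cN\pi}H^q(\cR;\cN\pi)$. As in the $\ell^2$ theorem of \cite{DS}, vanishing for these coefficients means vanishing of this dimension.

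\paragraph{Group ring coefficients}
Left multiplication likewise makes $\Z\pi$ a local system on $\cR$. For a map $Y\to\cR$, the homology $H_*(Y;\Z\pi)$ is the integral homology of the covering of $Y$ pulled back from the universal cover of $\cR$.

\section{The Gysin sequence}\label{s:gysin}

\paragraph{Statements of the main theorems}
Let $\cT$ be an essential toric arrangement in $(\C^*)^n$.

\begin{theorem}\label{t:nonres}
Let $A$ be a nonresonant local system of rank $m$ over a field $k$, for instance a generic system of rank one. Then $H^q(\cR;A)=0$ for $q\ne n$, and $\dim_kH^n(\cR;A)=m\,\beta(\cT)$.
\end{theorem}

\begin{theorem}\label{t:ltwo}
The $q$th $\ell^2$-Betti number of $\cR$ is $\beta(\cT)$ if $q=n$ and is $0$ otherwise.
\end{theorem}

\begin{theorem}\label{t:ring}
$H^q(\cR;\Z\pi)=0$ for $q\neq n$, and the abelian group $H^n(\cR;\Z\pi)$ is free.
\end{theorem}

\begin{lemma}\label{l:torus}
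Let $S$ be a stratum of type $d$.
\begin{enumeratei}
\item $H^q(S;\Z\pi)$ is zero for $q\ne d$ and free abelian for $q=d$.
\item If $d>0$, then $\dim_{\cN\pi}H^q(S;\cN\pi)=0$ for all $q$.
\end{enumeratei}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:strata}(i) we may replace $S$ by a torus $(S^1)^d$ whose fundamental group injects into $\pi$.

(i) By Poincar\'e duality, the group in question is $H_{d-q}((S^1)^d;\Z\pi)$. This is the homology of a disjoint union of copies of $\R^d$.

(ii) Write $(S^1)^d=Y\times S^1$, and let $g\in\pi$ be the class of the last circle. Since $g$ has infinite order, it fixes no nonzero vector of $\ell^2\pi$. So left multiplication by $g-1$ is injective on $\cN\pi$, and by additivity its cokernel $Q$ has dimension $0$. Up to a shift, the cellular cochain complex of $Y\times S^1$ is the mapping cone of $g-1$ acting on $C^*(Y;\cN\pi)$. Hence $H^q(S;\cN\pi)\cong H^{q-1}(Y;Q)$, a subquotient of a finite sum of copies of $Q$.
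\end{proof}

\paragraph{Proofs using the Gysin sequence}
Let $A$ be any local system on $\cR$, and let $d$ be the type of $S_i$. By Lemma~\ref{l:strata}(ii), $S_i$ has a tubular neighborhood $S_i\times\R^{n-d}$ in $U_i$. Excision then gives $H^q(U_i,U_{i-1};A)\cong H^{q-n+d}(S_i;A)$. So the exact sequence of the pair $(U_i,U_{i-1})$ reads
\begin{equation}\label{e:gysin}
\cdots\to H^{q-n+d}(S_i;A)\to H^q(U_i;A)\to H^q(U_{i-1};A)\to\cdots .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:ring}]
Take $A=\Z\pi$. By Lemma~\ref{l:torus}(i), the left term of \eqref{e:gysin} is zero for $q\ne n$ and free abelian for $q=n$. By induction on $i$, the cohomology of $U_i$ is zero outside degree $n$. In degree $n$ it is an extension of a free abelian group by a free abelian group, hence free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ltwo}]
Take $A=\cN\pi$. If $d>0$, the left term of \eqref{e:gysin} has dimension $0$ for all $q$, by Lemma~\ref{l:torus}(ii). If $d=0$, then $S_i$ is contractible, so this term is $\cN\pi$ for $q=n$ and zero otherwise. By additivity and induction, $\dim_{\cN\pi}H^q(U_i;\cN\pi)$ is $0$ for $q\ne n$, and for $q=n$ it counts the strata of type $0$ in $U_i$.
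\end{proof}

Now let $A$ be any local system of rank $m$ over $k$. The space $H^*(S_i;A)$ is finite dimensional and vanishes above degree $d$. Its Euler characteristic is $m$ if $d=0$ and $0$ otherwise. So \eqref{e:gysin} gives
\begin{equation}\label{e:upper}
H^q(\cR;A)=0\ \text{ for } q>n,\qquad \sum_q(-1)^q\dim_kH^q(\cR;A)=(-1)^nm\,\beta(\cT).
\end{equation}
In particular, $e(\cR)=(-1)^n\beta(\cT)$.

It remains to treat the degrees below $n$. For a locally closed set $Z\subset\cR$, let $A_Z$ be the sheaf on $T$ obtained by extending $A|_Z$ by zero. By Lemma~\ref{l:strata}(ii) there are exact sequences of sheaves
\begin{equation}\label{e:sheaves}
0\to A_{U_{i-1}}\to A_{U_i}\to A_{S_i}\to0 .
\end{equation}

\begin{lemma}\label{l:lower}
Let $S=E\times D$ be a stratum of type $d$. Then
\[
H^q(T;A_S)\cong
\begin{cases}
H^{q-n}((S^1)^d;A)&\text{if $E$ is bounded,}\\
0&\text{if $E$ is unbounded.}
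\end{cases}
\]
Consequently, $H^q(T;A_\cR)=0$ for $q<n$.
\end{lemma}

\begin{proof}
If $E$ is bounded, then $S$ has compact closure in $T$, so $H^q(T;A_S)=H^q_c(S;A)$. The formula follows from $S\cong\R^n\times(S^1)^d$.

Suppose $E$ is unbounded. Since $E$ is convex, $A|_S$ is pulled back from a local system on $D$. Extend that system by zero to a sheaf $\cG$ on $K$, and let $\cF$ be the pullback of $\cG$ to $\ol E\times K$. On this closed subset of $T$, which contains $S$, we have an exact sequence
\[
0\to A_S\to\cF\to\cF|_{\partial E\times K}\to0 .
\]
We use the homotopy invariance of sheaf cohomology \cite[\S2.7]{KS}: if $Y$ is contractible, pullback along the projection $\mathrm{pr}\colon Y\times K\to K$ is an isomorphism $H^*(K;\cG)\to H^*(Y\times K;\mathrm{pr}^*\cG)$. This applies to $Y=\ol E$ and, by Lemma~\ref{l:unbounded}, to $Y=\partial E$. So the restriction $H^*(\ol E\times K;\cF)\to H^*(\partial E\times K;\cF)$ is an isomorphism, and $H^*(T;A_S)=0$.

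The last assertion follows from \eqref{e:sheaves} by induction on $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nonres}]
Let $j\colon\cR\to T$ be the inclusion. The stalk of $R^qj_*A$ at $p\in\Sigma$ is $H^q(M_p;A)$, which vanishes for all $q$ by nonresonance. Thus $j_*A=A_\cR$ and the higher direct images are zero, so $H^q(\cR;A)=H^q(T;A_\cR)$. This is zero for $q<n$ by Lemma~\ref{l:lower}, and \eqref{e:upper} gives the rest.
\end{proof}

\begin{remark}
We check that $\beta(\cT)$ is the rank of $H_n(T,\Sigma)$. For the constant system $\Q$ we have $H^*(T;\Q_\cR)=H^*(T,\Sigma;\Q)$. By Lemma~\ref{l:lower} and \eqref{e:sheaves}, this vanishes below degree $n$ and has Euler characteristic $(-1)^n\beta(\cT)$. So it is enough to see that it vanishes above degree $n$. This holds for every toric arrangement, by deletion and restriction as in \cite[\S2]{DS}. It is clear if $\Sigma=\emptyset$. Otherwise pick $H\in\cT$ and let $\Sigma'$ be the union of the other hyperplanes. The triple $(T,\Sigma,\Sigma')$ gives an exact sequence
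\[
H^{q-1}(H,H\cap\Sigma')\to H^q(T,\Sigma)\to H^q(T,\Sigma').
\]
Here $H\cap\Sigma'$ is a finite union of toric hyperplanes in $H\cong(\C^*)^{n-1}$. For $q>n$ the outer terms vanish by induction on $n$ and on the number of hyperplanes.
\end{remark}

\begin{remark}
The proofs of Theorems~\ref{t:ltwo} and \ref{t:ring} do not use that $\cT$ is essential. They also remain valid when $\pi$ is replaced, in the coefficients, by any quotient through which $\pi\to\pi_1(T)$ factors, since the groups $\pi_1(S)$ inject into such a quotient. Taking the quotient $H_1(\cR)$ recovers the abelian duality of toric complements proved in \cite{DenS}.
\end{remark}

\end{document}
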